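\documentclass{amsproc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Abs}[1]{\Vert#1\Vert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\bd}{{\sc Proof}.\ }

\begin{document}
\title[Anosov Finsler planes]{A complete Finsler plane with Anosov geodesic flow and conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a complete reversible Finsler metric on the plane, with bounded flag curvature and Anosov geodesic flow, which has conjugate points. Thus the noncompact form of Klingenberg's theorem stated by Ma\~n\'e is false for Finsler metrics.
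\end{abstract}

\maketitle

\section{Introduction}

W. Klingenberg \cite{Kl} proved that a closed Riemannian manifold with Anosov geodesic flow has no conjugate points; see \cite{An,AM} for complete proofs. R. Ma\~n\'e \cite{M} extended this to complete manifolds of finite volume, and claimed it for all complete manifolds with curvature bounded below. His argument for the last claim has a gap. G. Knieper \cite{Kn} proved the claim under additional hypotheses, and a proof in general is given in the preprint \cite{MR} of \'I. Melo and S. Roma\~na. On closed manifolds Klingenberg's theorem holds for all Finsler metrics \cite{PP}. As far as we know, the Finsler case of Ma\~n\'e's claim has remained undecided. We show that it is false.

Finsler metrics are assumed to be $C^\infty$ off the zero section, with positive definite fundamental tensor. The unit tangent bundle $\Sigma$ of an oriented Finsler surface carries Cartan's coframe $\omega_1,\omega_2,\omega_3$ and the flag curvature $K$; see \cite[Chapters 4 and 5]{BCS}. The geodesic flow $\varphi^\tau$ preserves $\omega_1$. If a vector of $\ker\omega_1$ is transported by the flow, its $\omega_2$-component $j(\tau)$ is a Jacobi field,
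\begin{equation}\label{jacobi}
j_{\tau\tau}+Kj=0,
\end{equation}
and its $\omega_3$-component is $j_\tau$ up to sign.

\begin{definition}\label{def}
The geodesic flow of a complete Finsler surface is {\em Anosov} if $\ker\omega_1$ is the direct sum of two continuous invariant line fields $E^s$ and $E^u$, and there are $C,c>0$ such that
$$
\Abs{D\varphi^\tau\vert_{E^s}}\leq Ce^{-c\tau},\qquad
\Abs{D\varphi^{-\tau}\vert_{E^u}}\leq Ce^{-c\tau},\qquad \forall\tau\geq0,
$$
in the Sasaki metric $\omega_1^2+\omega_2^2+\omega_3^2$.
\end{definition}

For Riemannian surfaces this is the definition used in \cite{M,Kn}. The norm is determined by the Finsler metric and cannot be adapted to the flow.

\medskip
{\sc Main Theorem}. {\em There is a complete reversible Finsler metric on the plane which has bounded flag curvature, Anosov geodesic flow, and conjugate points.}
\medskip

The example is not Riemannian, and we neither prove nor disprove the Riemannian claim. It does show that the claim cannot follow from completeness, reversibility and the Jacobi equation alone. The result which fails in the example is the following theorem of G. P. Paternain and M. Paternain \cite{PP}.

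\begin{theorem}\label{compact}
A closed Finsler manifold whose geodesic flow is Anosov has no conjugate points.
\end{theorem}

The reason is that $E^s$ always crosses the vertical direction in the same sense, which is incompatible with recurrence. In our example every geodesic escapes, and $E^s$ crosses the vertical along an open set of geodesics. As one approaches the boundary of this set, the crossing moves off to infinity.

We choose the geodesics first and the metric afterwards. In Section 2 we bend some chords of a half-disc so that nearby chords cross each other. In Section 3 we show that the bent chords do not pile up. Section 4 defines the metric by counting the curves which cross a given arc. This method is due to Busemann \cite{Bu} for straight lines; for general families of curves see \cite{AB}. Hyperbolicity is proved in Section 5.

\section{Construction of the curves}

\begin{notation}
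On $\R^3$ with coordinates $(t,A,B)$, let
$$
R=(A^2+B^2+e^{-2t})^{1/2},\qquad X=\partial_t-A\partial_A+v\,\partial_B .
$$
The function $v=v(t,A,B)$ will be defined below. An orbit of $X$ is labelled by the value $(a,b)$ of $(A,B)$ at $t=0$, so that $A=ae^{-t}$. Subscripts denote partial derivatives. The letters $c,C$ denote positive constants, which never depend on the orbit or the geodesic under consideration.
\end{notation}

Our curves will be the graphs of a function $Y$ along the orbits of $X$. For any function $f$ we have
\begin{equation}\label{comm}
(Xf)_A=X(f_A)-f_A+v_Af_B,\qquad (Xf)_B=X(f_B)+v_Bf_B .
\end{equation}
Hence the Jacobian of the map $\Psi_t(A,B)=(Y,XY)$ is
\begin{equation}\label{D}
D=Y_AX(Y_B)-Y_BX(Y_A)+(1+v_B)Y_AY_B-v_AY_B^2 .
\end{equation}

Fix a smooth function $\Theta$ on $\R$ such that
\\[2mm]
(A) $\Theta=\pi/4$ on $(-\infty,0]$, $\Theta=5\pi/4$ on $[1,\infty)$, and $\Theta'>0$ on $(0,1)$.
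\\[2mm]
Choose $c_0\in(0,1]$ so that $\Theta'\geq c_0$ wherever $\sin2\Theta\leq\tfrac12$. For $0<\epsilon\leq\tfrac14$ put
$$
\delta=c_0\epsilon,\qquad \kappa=1-\delta,\qquad r_1=\tfrac14e^{-1/\epsilon},
$$
and
$$
Y=\sqrt2\,(A\cos\theta+B\sin\theta),\qquad\theta=\Theta(-\epsilon\log 4R).
$$
Thus $Y=A+B$ for $R\geq\tfrac14$, and $Y=-(A+B)$ for $R\leq r_1$.

\begin{lemma}\label{shell}
If $\epsilon$ is small and $v=-\kappa B$ on the shell $\{r_1\leq R\leq\tfrac14\}$, then $D\geq\delta/4$ on the shell.
\end{lemma}

\bd Let $n=(A,B,e^{-t})/R$. On the shell, $X\log R=-1+O(\delta)$ and $Xn=O(\delta)$. Hence $X\theta=\epsilon\Theta'+O(\epsilon^2)$. We have
$$
Y_A=\sqrt2\cos\theta+\epsilon\Theta'q_1(\theta,n),\qquad
Y_B=\sqrt2\sin\theta+\epsilon\Theta'q_2(\theta,n),
$$
where $q_1,q_2$ are smooth and independent of $\epsilon$. The terms $\epsilon\Theta'q_i$ are $O(\epsilon)$, and their $X$-derivatives are $O(\epsilon^2)$. So (\ref{D}) gives
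$$
D=2\epsilon\Theta'+\delta\sin2\theta+O(\epsilon^2).
$$
The sum of the first two terms is at least $\delta/2$ if $\sin2\theta\geq\tfrac12$, and at least $2c_0\epsilon-\delta=\delta$ otherwise. \qed

\medskip
We fix such an $\epsilon$. The function $v$ depends on one more number $\alpha\geq1$, to be chosen in Lemma \ref{density}. Put $d=1/(10\alpha)$, and take smooth functions with the following properties.
\\[2mm]
(B) $f:[0,1]\to\R$ is negative on $(0,1)$ and satisfies $f'\geq-\kappa$. It equals $-\kappa B$ on $[0,\tfrac12]$ and $\alpha(B-1)$ on $[1-d,1]$.
\\[2mm]
(C) $g:[0,\infty)\to[0,\infty)$ satisfies $g'\geq-\tfrac12$. It equals $\alpha\xi$ on $[0,d]$ and vanishes on $[1,\infty)$.
\\[2mm]
(D) $h:\R\to\R$ is convex, vanishes for $\xi\leq-\tfrac12$, and equals $\xi+\tfrac14$ for $\xi\geq0$.
\\[2mm]
(E) $\chi,\beta:\R\to[0,1]$ satisfy $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$, $\beta=1$ on $(-\infty,r_1/2]$, and $\beta=0$ on $[r_1,\infty)$.
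\\[2mm]
Choose $r_0>0$ with $r_0\leq r_1/10$ and $r_0(1+\max\abs{\beta'})\leq\delta/4$. For $B\geq0$ define
$$
v_0=\left\{\begin{array}{ll} f(B)&\mbox{if }B\leq1,\\[1mm] e^{-t/4}g(\xi_0),\ \ \xi_0=e^{t/4}(B-1),&\mbox{if }B\geq1,\end{array}\right.
$$
$$
H=B-r_0w\,h(\xi),\qquad w=e^{-t/4}+A^2,\qquad \xi=\frac{B-r_0}{r_0w},
$$
and
$$
v=\chi(t)v_0+\kappa\beta(R)H .
$$
Extend $v$ as an odd function of $B$.

The function $H$ is used only where $R\leq r_1$. There $t>1$ and $w<1$, so $H=B$ near $B=0$. Hence $v$ is smooth. Since $0\leq h'\leq1$ and $0\leq h-\xi h'\leq\tfrac14$, in that region we have
$$
0\leq H\leq\min(B,r_0),\qquad 0\leq H_B\leq1,\qquad\abs{H_A}\leq r_0\qquad(B\geq0).
$$
It follows that $v$ and $v_B$ are bounded, and that
\begin{equation}\label{gap}
1+v_B\geq\delta/2,\qquad\abs{v_A}\leq\delta/4 .
\end{equation}
Moreover $v=-\kappa B$ on the shell, and $v=0$ if $t\leq0$, if $\abs B=1$, or if $\abs B\geq2$.

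So the planes $B=\pm1$ are invariant and repelling. An orbit with $\abs b<1$ waits near them for some time and then passes through the shell. The terms involving $g$ and $H$ serve to stop the motion of $B$ in finite time.

\begin{lemma}\label{ode}
We have $D\geq\delta/4$ everywhere, and each $\Psi_t$ is a diffeomorphism of $\R^2$. The functions $y_{a,b}(t)$, obtained by restricting $Y$ to the orbits of $X$, are the solutions of a smooth equation
\begin{equation}\label{G}
y''=G(t,y,y').
\end{equation}
If $t\leq0$ or $\abs{y+p}\geq2$, then $G(t,y,p)=-p$. Finally, $\abs b\leq2$ if and only if $\abs{y_{a,b}+y'_{a,b}}\leq2$, at any given time.
\end{lemma}

\bd Off the shell, $D=1+v_B-v_A\geq\delta/4$ by (\ref{gap}). Outside a compact set $\Psi_t=(A+B,-A+v)$, so $\Psi_t$ is a proper local diffeomorphism of the plane, hence a diffeomorphism. Put $G(t,\cdot)=(X^2Y)\circ\Psi_t^{-1}$. If $t\leq0$ or $\abs B\geq2$, then $\Psi_t=(A+B,-A)$ and $X^2Y=A$. In particular $\Psi_t$ maps $\{\abs B>2\}$ onto $\{\abs{y+p}>2\}$. The remaining assertions follow. \qed

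\medskip
In the coordinates $y$ and $s=e^{-t}$, the solutions of $y''=-y'$ are the straight lines $y=b+as$. Thus only the lines aimed at the segment
$$
I=\{\abs y\leq2,\ s=0\}
$$
have been bent.

\section{The density of the curves}

Let $U=\{t\geq-2,\ \abs A\leq8,\ \abs B\leq3\}$. Call a function {\em tame} if it is bounded on $U$, together with each of its iterated $X$-derivatives.

\begin{lemma}\label{tame}
The functions $v$, $v_A$, $v_B$, $D$, and $X^kY$, $(X^kY)_A$, $(X^kY)_B$ for $k\geq0$, are tame.
\end{lemma}

\bd By symmetry let $B\geq0$. Consider the two bands $\{0\leq\xi_0\leq1\}$ and $\{\abs\xi\leq1,\ R\leq r_1/2\}$. Outside them, all partial derivatives of $v$ are bounded on $U$. Indeed, $H$ equals $B$ or $r_0(1-w/4)$ unless $-\tfrac12<\xi<0$. If $-\tfrac12<\xi<0$ and $R>r_1/2$, then $B\leq r_1/10$, so $w$ is bounded away from $0$.

In the first band,
\begin{equation}\label{outer}
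X\xi_0=\xi_0/4+\chi g(\xi_0),\qquad v=\chi e^{-t/4}g(\xi_0),\qquad v_B=\chi g'(\xi_0),\qquad v_A=0.
\end{equation}
In the second band, put $\zeta=A^2/w\in[0,1]$ and $\eta=-Xw/w=\tfrac14+\tfrac74\zeta$. Then $X\zeta=(\eta-2)\zeta$ and
\begin{equation}\label{inner}
X\xi=\eta\xi-\kappa h(\xi),
\end{equation}
$$
v=-\kappa r_0wh(\xi),\qquad v_B=-\kappa h'(\xi),\qquad v_A=-2\kappa r_0A\,(h-\xi h').
$$
These formulas show that $v,v_A,v_B$ are tame. The functions $Y,Y_A,Y_B$ are smooth functions of $(A,B,e^{-t})\in\R^3$, so they are tame too. The rest follows from (\ref{comm}) and (\ref{D}). \qed

\medskip
Write $\DD=\partial_t+p\,\partial_y+G\,\partial_p$ for the derivative along the solutions of (\ref{G}). A point with $\abs y\leq4$, $t\geq-2$ and $\abs{y+p}\leq3$ comes from a point of $U$. Hence Lemmas \ref{ode} and \ref{tame} give
\begin{equation}\label{Gbound}
\abs{G_y}\leq C,\qquad\abs G+\abs{\DD G}\leq C(1+\abs p)\qquad(\abs y\leq4,\ t\geq-2).
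\end{equation}

Consider the open set
$$
Z=\{\abs B>1+e^{-t/4}\}\cup\{R<r_1/2,\ \abs B<r_0(1-w/2)\}.
$$
On $Z$ we have $v=0$ and $Y=\pm(A+B)$, and $Z$ is forward invariant. For an orbit of $X$, let $T\in[0,\infty]$ be the infimum of the times $t\geq0$ at which it lies in $Z$. Let $\nu(t)$ be the time it spends, between the times $1$ and $t$, in
$$
\BB=\{-d\leq\abs B-1\leq de^{-t/4}\},
$$
with $\nu(t)=0$ for $t\leq1$. On $\BB\cap\{t\geq1\}$ we have $v_B=\alpha$.

\begin{lemma}\label{freeze}
If $0\leq t\leq T$, then $t\leq2\nu(t)+4\log(1+\abs a)+C$. An orbit with $\abs b<1$ eventually lies in the second part of $Z$.
\end{lemma}

\bd Let $b\geq0$. For $t\geq1$, the function $B$ does not increase if $b<1$, and $\xi_0$ increases if $b>1$. So the orbit lies in $\BB$ during an initial interval $[1,1+\nu]$, possibly empty, and never afterwards. Here $\nu=\infty$ only for $b=1$. The inequality is clear for $t\leq1+\nu$. It remains to prove that $T\leq2\nu+4\log(1+\abs a)+C$.

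If $b>1$, then $\xi_0\geq d$ at time $1+\nu$ and $X\xi_0\geq\xi_0/4$. So $T\leq\nu+C$.

Let $b<1$. After leaving $\BB$ the orbit reaches $B\leq\tfrac12$ in bounded time, and from then on $XB\leq-\kappa(B-r_0)$. Hence from a time $t_1=\nu+2\log(1+\abs a)+C$ on, we have
$$
B\leq2r_0,\qquad\abs A\leq r_1/5,\qquad e^{-t}\leq r_1/5,\qquad 7A^2\leq e^{-t/4}.
$$
Therefore $R<r_1/2$, equation (\ref{inner}) holds, and $\tfrac14\leq\eta\leq\tfrac12$. At time $t_1$ we have $\xi\leq e^{t_1/4}$. While $\xi\geq0$, we have $X\xi\leq-(\xi+\tfrac34)/4$, because $\kappa\geq\tfrac34$. So this stage lasts at most $t_1+C$. While $-\tfrac12\leq\xi\leq0$, we have $X\xi\leq\xi/4-\kappa h(\xi)\leq-c$. Thus $\xi<-\tfrac12$ by the time $2t_1+C$, and then the orbit is in the second part of $Z$. \qed

\medskip
Fix a smooth function $\psi\geq0$, positive on $[-2,2]$ and supported in $[-3,3]$. Let $\rho(t,y,p)\,dy\,dp$ be the image of the measure $e^{-a^2}\psi(b)\,da\,db$ under the map $(a,b)\mapsto(y_{a,b}(t),y'_{a,b}(t))$. Then $\rho$ is smooth, positive for $\abs{y+p}\leq2$, and zero for $\abs{y+p}\geq3$. It satisfies
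\begin{equation}\label{transport}
\rho_t+p\rho_y+(G\rho)_p=0 .
\end{equation}

\begin{lemma}\label{density}
If $\alpha$ is large enough, then for $t\geq-2$ and $\abs y\leq4$,
$$
\int(\abs\rho+\abs{\rho_y}+\abs{\rho_{yy}})\,dp\leq C .
$$
\end{lemma}

\bd The case $t\leq0$ is clear. For fixed $t\geq0$, regard $b$ as a function of $(a,B)$. In the coordinates $(a,B)$ the density of our measure is
$$
\varrho_t=e^{-a^2}\psi(b)\,b_B,\qquad b_B=\exp\Bigl(-\int_0^tv_B\Bigr)\leq e^{t-\alpha\nu(t)},
$$
where the integral is taken along the orbit.

In this proof $M$ denotes constants {\em independent of $\alpha$}, whereas $C$ may depend on $\alpha$. The derivatives of $v$ of order $k$ in $(A,B)$ are bounded by $C_ke^{kt/4}$. The function $b$ is found by solving $XB=v$ backwards from time $t$. The derivatives of the solution with respect to $(a,B)$ satisfy linear equations. In backward time their homogeneous coefficient is $-v_B\leq1$, and their forcing terms are polynomials in the derivatives of $v$ and in lower derivatives of the solution. By induction, the derivatives of order one and two of $b$ and of $\log b_B$ are bounded by $Ce^{Mt}$. The derivatives of $\Psi_t^{-1}$ of order one to three obey the same bound, since $D\geq\delta/4$. Now
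$$
\rho(t,\cdot)=\bigl(e^t\varrho_t(e^tA,B)/D\bigr)\circ\Psi_t^{-1}.
$$
So at the point of the orbit $(a,b)$, the derivatives of order at most two of $\varrho_t$ and of $\rho(t,\cdot)$ are bounded by
$$
Ce^{Mt-\alpha\nu(t)}e^{-a^2/2}.
$$
Fix $\alpha\geq2M$. By Lemma \ref{freeze}, for $t\leq T$ this is at most
$$
C(1+\abs a)^{4M}e^{-a^2/2}\leq Ce^{-a^2/4}.
$$

Let $t>T$. For $T<t'<t$, the coordinate $B$ is constant during $[t',t]$ on all nearby orbits. Hence $\varrho_t=\varrho_{t'}$ near $(a,B)$. Letting $t'$ decrease to $T$, we see that $\abs{\partial_B^k\varrho_t}\leq Ce^{-a^2/4}$ for $k\leq2$. On $Z$ we have $B=\pm(y+p)$, $a=\mp pe^t$ and $\rho=e^t\varrho_t$. So $\partial_y=\pm\partial_B$ there.

In both cases we have shown that
$$
\abs{\partial_y^k\rho}\leq C+Ce^t\exp(-p^2e^{2t}/4),\qquad k\leq2 .
$$
Integrate this over $\abs p\leq7$, which contains the support. \qed

\medskip
From now on $\alpha$ is fixed. Define
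$$
L(t,y,q)=\int\abs{q-p}\,\rho(t,y,p)\,dp .
$$

\begin{corollary}\label{L}
We have $L_{qq}=2\rho$, and the solutions of (\ref{G}) satisfy the Euler--Lagrange equation of $L$. For $t\geq-2$ and $\abs y\leq4$,
$$
\abs{\DD^kL}\leq C(1+\abs q)^{k+1},\qquad k=0,1,2.
$$
\end{corollary}

\bd The first formula is clear. Write $G(p)$ for $G(t,y,p)$, and put $\varsigma=\sgn(q-p)$. By (\ref{transport}),
$$
L_{qt}+qL_{qy}-L_y=\int\varsigma\,(\rho_t+p\rho_y)\,dp=-2G(q)\rho(t,y,q)=-G(q)L_{qq}.
$$
This is the Euler--Lagrange equation.

Put $\Delta=G(q)-G(p)$. We use (\ref{transport}) and its $y$-derivative, and integrate by parts in $p$. No term arises at $p=q$, because $\varsigma\Delta$ and $\varsigma(q-p)^2$ vanish there. The result is
$$
\DD L=\int\varsigma\,\bigl\{\Delta\rho+(q-p)^2\rho_y\bigr\}\,dp,
$$
\begin{align*}
\DD^2L=\int\varsigma\,\bigl\{&[\DD G(q)-\DD G(p)-3(q-p)G_y(p)]\rho\\
&+3(q-p)\Delta\rho_y+(q-p)^3\rho_{yy}\bigr\}\,dp .
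\end{align*}
The estimates follow from (\ref{Gbound}) and Lemma \ref{density}. \qed

\section{The Finsler metric}

Our plane is the open half-disc
$$
\Omega=\{P=(y,s)\mid N(P)>0,\ s>0\},\qquad N(P)=16-\abs P^2 .
$$
We keep the function $t=-\log s$, which exceeds $-2$ on $\Omega$. The metric will be a sum
$$
F=F_1+F_2+F_3 .
$$

The Klein metric of the disc $\{N>0\}$ is given by Crofton's formula
$$
F_0(P,V)=\int_{S^1}\abs{\langle V,e\rangle}\,k(\langle P,e\rangle)\,de,\qquad k(z)=4(16-z^2)^{-3/2}.
$$
The line $\langle\,\cdot\,,e\rangle=z$ meets $I$ if and only if $\abs z\leq2\abs{e_1}$, where $e_1$ is the $y$-component of $e$. Take a smooth function $n_0:\R\to[0,1]$ which vanishes exactly on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Put $n(e,z)=n_0(z^2-4e_1^2)$ and
$$
F_1(P,V)=\int_{S^1}\abs{\langle V,e\rangle}\,n(e,\langle P,e\rangle)\,k(\langle P,e\rangle)\,de .
$$
Thus $F_1$ counts only the lines which miss $I$. It is convex in $V$. Its Hessian transverse to $V$ is positive exactly when the line through $P$ in the direction $V$ misses $I$. Since $(1-n)k$ is smooth and compactly supported, $F_0-F_1$ extends smoothly to the nonzero tangent vectors of all of $\R^2$.

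Next take a smooth function $\psi_0\geq0$ of integral $1$, supported in $[-\tfrac18,\tfrac18]$, and put
$$
F_2=\int\Bigl\lvert d\log\frac{s}{1-\sigma y}\Bigr\rvert\,\psi_0(\sigma)\,d\sigma
=\int\Bigl\lvert dt-\frac{\sigma\,dy}{1-\sigma y}\Bigr\rvert\,\psi_0(\sigma)\,d\sigma .
$$
The substitution $\sigma\mapsto\sigma/(1-\sigma y)$ shows that $F_2=\Xi(y;dt,dy)$, where $\Xi$ is smooth and positive on $[-4,4]\times(\R^2\setminus0)$. The level sets of $s/(1-\sigma y)$ are straight lines.

For $F_1$ and for $F_2$, the length of an arc is the measure of the lines crossing it, counted with multiplicity. So straight segments are minimizing, and they satisfy the Euler--Lagrange equation of $F_1+F_2$.

Finally put
$$
F_3=\int\abs{dy-p\,dt}\,\rho(t,y,p)\,dp .
$$
This equals $\abs{dt}\,L(t,y,dy/dt)$ when $dt\neq0$. It is smooth on nonzero vectors, because $\rho$ is smooth and has compact support in $p$.

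\begin{lemma}\label{exact}
On the vectors $V=Q-P$ with $Q\in I$, we have $F_1+F_2=d\Phi$, where
$$
\Phi=t+\tfrac12\log N+\Phi_0
$$
and $\Phi_0$ is smooth on the closed disc.
\end{lemma}

\bd If $n(e,\langle P,e\rangle)\neq0$, then $\abs{\langle P,e\rangle}>\abs{\langle Q,e\rangle}$. So $\langle V,e\rangle$ and $\langle P,e\rangle$ have opposite signs. Hence $F_1(P,V)=-d\Phi_1(V)$, where
$$
\Phi_1(P)=\int_{S^1}\int_0^{\langle P,e\rangle}\sgn(z)\,n(e,z)\,k(z)\,dz\,de .
$$
The function $\sgn(z)n(e,z)$ is smooth, since $n$ vanishes to infinite order on $z=0$. So $\Phi_1$ is smooth on the open disc. It is also the $F_1$-length of the segment from the origin to $P$, and the $F_0$-length of that segment is $\log(4+\abs P)-\tfrac12\log N$. Therefore $\Phi_1+\tfrac12\log N$ is smooth up to the circle.

If $Q=(y_1,0)$, the form $dt-\sigma\,dy/(1-\sigma y)$ takes the value $(1-\sigma y_1)/(1-\sigma y)>0$ on $V$. So on these vectors $F_2$ is the differential of $t+\int\log(1-\sigma y)\psi_0(\sigma)\,d\sigma$. \qed

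\begin{lemma}\label{metric}
$F$ is a complete reversible Finsler metric on $\Omega$, and
\begin{equation}\label{lower}
F\geq c\,(F_0+\abs{dt}).
\end{equation}
Its geodesics are the horizontal chords, and the parts in $\Omega$ of the curves $t\mapsto(y_{a,b}(t),e^{-t})$.
\end{lemma}

\bd The three summands are smooth, even and convex, and $F_2>0$. In a direction whose line misses $I$, the transverse Hessian of $F_1$ is positive. The other directions are those with $\abs{y+dy/dt}\leq2$. There the transverse Hessian of $F_3$ is positive, because $L_{qq}=2\rho>0$. So $F$ is a reversible Finsler metric.

We have $F_2\geq c(\abs{dt}+\abs{dy})\geq c'\abs V$ and $F_1\geq F_0-C\abs V$, where $\abs V$ is the Euclidean norm. This gives (\ref{lower}). A path of finite length thus stays in a compact subset of the disc and has $t$ bounded. So $F$ is complete.

The solutions of (\ref{G}) satisfy the Euler--Lagrange equation of $F_3$, by Corollary \ref{L}. They also satisfy that of $F_1+F_2$. Indeed, those with $\abs b\geq2$ are straight. For those with $\abs b<2$, the function $F_1+F_2$ is an exact form near the velocity, by Lemmas \ref{ode} and \ref{exact}. Horizontal chords are limits of straight solutions, so they are geodesics as well. We have now found a geodesic in every direction at every point. \qed

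\section{Final step}

Let a geodesic be parametrized by $x\in\R$, and let $S=d\tau/dx$ be its speed. We say that a function of $x$ is {\em controlled by} a positive function $\Lambda$ if it and its first two derivatives are bounded by $C\Lambda$. It is {\em controlled} if it is controlled by $1$.

\begin{lemma}\label{criterion}
Suppose that every geodesic, with one of its two orientations, has a parameter $x\in\R$, a function $\Lambda>0$ and Jacobi fields $j^s,j^u$ such that, with uniform constants,
\\
(1) $S$ is controlled and $S\geq c$,
\\
(2) $(\log\Lambda)_x\geq c$,
\\
(3) $j^s$ is controlled by $\Lambda^{-1}$, $j^u$ is controlled by $\Lambda$, and $\abs{j^sj^u_\tau-j^s_\tau j^u}\geq c$.
\\
Then $K$ is bounded and the geodesic flow is Anosov.
\end{lemma}

\bd By (1), we may use $\tau$-derivatives in (3). By (\ref{jacobi}),
$$
K\,(j^sj^u_\tau-j^s_\tau j^u)=j^s_\tau j^u_{\tau\tau}-j^s_{\tau\tau}j^u_\tau ,
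$$
so $K$ is bounded. The Sasaki norms of $j^s$ and $j^u$ are at most $C\Lambda^{-1}$ and $C\Lambda$, and their product is at least $c$. Hence they are comparable to $\Lambda^{-1}$ and $\Lambda$. By (1) and (2), the lines $E^s$ and $E^u$ spanned by $j^s$ and $j^u$ satisfy the estimates of Definition \ref{def}. For the opposite orientation the two lines are interchanged, since $F$ is reversible.

A limit of vectors of $E^s$ satisfies the forward estimate. So it has no $E^u$-component, and lies in $E^s$. Thus $E^s$ is continuous, and likewise $E^u$. \qed

\medskip
To compute Jacobi fields, measure the displacement of nearby geodesics by any nowhere zero $1$-form which annihilates the velocity. Let $u^s,u^u$ be two independent displacements, and let $W=u^su^u_x-u^s_xu^u$. The corresponding Jacobi fields are $\mu u^s$ and $\mu u^u$ for one nowhere zero function $\mu$. Their Wronskian $\mu^2W/S$ with respect to $\tau$ is constant. After multiplying both by a constant, we therefore have
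\begin{equation}\label{mu}
\mu=(S/\abs W)^{1/2},
\end{equation}
and the Wronskian is $\pm1$.

We verify the hypotheses of Lemma \ref{criterion} in (I) and (II), and find the conjugate points in (III). In (I) and (II) the parameter is
$$
x=\log\frac\lambda{1-\lambda},\qquad\partial_x=\lambda(1-\lambda)\partial_\lambda,
$$
for a suitable $\lambda\in(0,1)$.

\bigskip
(I) {\sc Horizontal chords, and curves with $\abs b>2$}.

Such a geodesic is a chord $P=(1-\lambda)P_0+\lambda P_1$ with $P_0,P_1\in\partial\Omega$, and nearby geodesics are straight too. Direct differentiation gives
\begin{equation}\label{chord}
t_{xx}=(1-2\lambda+t_x)\,t_x,\qquad y_{xx}=(1-2\lambda)\,y_x,\qquad\abs{t_x}\leq1,\qquad\abs{y_x}\leq2 .
\end{equation}
We write $F=F_0-(F_0-F_1)+F_2+F_3$, and check that the contribution of each term to $S$ is controlled.

\smallskip
$\bullet$ Let the line meet the circle at the parameters $\lambda_-\leq0$ and $\lambda_+\geq1$. The contribution of $F_0$ is
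$$
\tfrac12\bigl((1-\lambda)q_-+\lambda q_+\bigr),\qquad q_-=\frac\lambda{\lambda-\lambda_-},\qquad q_+=\frac{1-\lambda}{\lambda_+-\lambda}.
$$
Here $0<q_\pm\leq1$, $\partial_xq_-=(1-\lambda)q_-(1-q_-)$ and $\partial_xq_+=-\lambda q_+(1-q_+)$.

\smallskip
$\bullet$ The contribution of $F_0-F_1$ is $\lambda(1-\lambda)\abs{P_1-P_0}$ times a function of the point and the direction, which is smooth over the closed disc.

\smallskip
$\bullet$ The contribution of $F_2$ is $\Xi(y;V)$ with $V=(t_x,y_x)$. By (\ref{chord}), $V$ is bounded, and $V_x$ and $V_{xx}$ are $O(\abs V)$. This suffices, because $\Xi$ is smooth and homogeneous of degree one in $V$.

\smallskip
$\bullet$ If the chord is not horizontal, the contribution of $F_3$ is $\abs{t_x}L(t,y,q)$ with $q=y_x/t_x$. We have $\partial_x=t_x\DD$ along the chord, and $\abs{t_x}(1+\abs q)\leq3$. So (\ref{chord}) and Corollary \ref{L} apply. The bound passes to horizontal chords by continuity.

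\smallskip
If $P_0$ lies on the circle, then $q_-=1$. Otherwise $P_0$ lies on $s=0$, and $\abs{t_x}=1-\lambda$. In both cases (\ref{lower}) gives $S\geq c(1-\lambda)$. The other end gives $S\geq c\lambda$. Thus (1) holds.

Rotating the chord about its ends gives the displacements $u^s=1-\lambda$ and $u^u=\lambda$, with $W=\lambda(1-\lambda)$. By (\ref{mu}),
$$
j^s=S^{1/2}e^{-x/2},\qquad j^u=S^{1/2}e^{x/2}.
$$
So (2) and (3) hold with $\Lambda=e^{x/2}$.

\bigskip
(II) {\sc Curves with $\abs b\leq2$}.

Let $P(t)=(y_{a,b}(t),e^{-t})$, and denote $t$-derivatives by primes. By Lemma \ref{ode}, $P'=Q-P$ with $Q=(y+y',0)\in I$. Hence
$$
N'=-2\langle P,Q-P\rangle\geq2\abs P^2-4\abs P,
$$
and this is at least $6$ when $\abs P\geq3$. So the curve enters $\Omega$ once, at some time $t_0$, and
$$
N\geq\min\bigl(6(t-t_0),\,7\bigr)\qquad(t\geq t_0).
$$
For $t\geq t_0$ the orbit of $X$ lies in $U$. By Lemma \ref{tame}, all $t$-derivatives of $P$ are bounded. Put
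$$
\lambda=1-e^{-(t-t_0)},\qquad\mbox{so that}\qquad\partial_x=\lambda\,\partial_t .
$$
Since $N(t_0)=0$, the lower bound for $N$ shows that $\lambda/N$ and its $t$-derivatives are bounded. By Lemma \ref{exact},
$$
S=\lambda\Bigl(1+\frac{N'}{2N}+(\Phi_0\circ P)'+L(t,y,y')\Bigr).
$$
So $S$ is controlled, by Corollary \ref{L}. We have $F_0(P,P')\geq N'/(2N)$, which is at least $c/\lambda$ when $\lambda$ is small. Together with (\ref{lower}) this gives $S\geq c$. Thus (1) holds.

The variations $(\dot A,\dot B)$ of the orbit satisfy
$$
\dot A'=-\dot A,\qquad\dot B'=v_A\dot A+v_B\dot B .
$$
Two solutions are $m_1\cdot(1,\ell)$ and $m_2\cdot(0,1)$, where
$$
m_1=e^{-(t-t_0)},\qquad m_2=\exp\int_{t_0}^tv_B,
$$
$$
\ell(t)=-\int_t^\infty v_A(r)\exp\Bigl(-\int_t^r(1+v_B)\Bigr)dr .
$$
By (\ref{gap}), $\abs\ell\leq\tfrac12$ and $m_1\leq m_2$. The corresponding variations of $y$ are
$$
u^s=m_1(Y_A+\ell Y_B),\qquad u^c=m_2Y_B .
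$$
Put $\ell_0=\ell(t_0)$ and $u^u=(1+\ell_0)u^c-u^s$.

If $R\leq\tfrac14$, then $\abs P<1$. So $Y=A+B$ near the entry point, and therefore $u^u(t_0)=0$. The $k$-th $t$-derivative of a variation of $y$ is $(X^kY)_A\dot A+(X^kY)_B\dot B$. By Lemma \ref{tame}, the $t$-derivatives of $u^s$ are $O(m_1)$, and those of $u^u$ are $O(m_2)$. Since $u^u(t_0)=0$ and $v_B$ is bounded, we also have $u^u=O(\lambda m_2)$. Hence $u^s$ is controlled by $m_1$, and $u^u$ is controlled by $\lambda m_2$.

The Wronskian with respect to $x$ is $W=(1+\ell_0)\lambda Dm_1m_2$. So by (\ref{mu}),
$$
\mu=\Bigl(\frac S{(1+\ell_0)\lambda Dm_1m_2}\Bigr)^{1/2}.
$$
This is comparable to $(\lambda m_1m_2)^{-1/2}$. The first two $x$-derivatives of $\log\mu$ are bounded, by (1) and Lemmas \ref{ode} and \ref{tame}. Thus $j^s=\mu u^s$ and $j^u=\mu u^u$ satisfy (3) with
$$
\Lambda=(\lambda m_2/m_1)^{1/2}.
$$
Finally (2) holds, because
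$$
(\log\Lambda)_x=\tfrac12(1-\lambda)+\tfrac12\lambda(1+v_B)\geq\delta/4 .
$$

By Lemma \ref{criterion}, the flag curvature is bounded and the geodesic flow is Anosov.

\bigskip
(III) {\sc Conjugate points}.

Let $\abs b<1$, and keep the notation of (II). We have $u^u(t_0)=0$, $u^s(t_0)=1+\ell_0>0$, and $(u^u)'(t_0)=D>0$. So $u^u(t_1)>0$ for some $t_1>t_0$. By Lemma \ref{freeze}, $Y=-(A+B)$ along the orbit for large $t$. There
$$
u^u=-(1+\ell_0)m_2+(1+\ell)m_1 .
$$
Since $m_1/m_2\to0$, we have $u^u(t_2)<0$ for some $t_2>t_1$.

For $t_*>t_0$ close to $t_0$, consider the variation
$$
u^u-\frac{u^u(t_*)}{u^s(t_*)}\,u^s .
$$
It vanishes at $t_*$, and it is still positive at $t_1$ and negative at $t_2$. So it vanishes again between $t_1$ and $t_2$. The two zeros are conjugate points in $\Omega$. Since $\Omega$ is diffeomorphic to the plane, this proves the Main Theorem.

\bigskip
{\sc Final remark}. The geodesics with $\abs b<1$ are the only ones with conjugate points. On the others, $u^s$ in (I) or $u^c$ in (II) has no zero. So the geodesics with conjugate points form an open set which is not closed.

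The example relies on a freedom which Riemannian metrics do not have. Once an orbit lies in $Z$, the displacement $u^c$ is constant and its $F$-length stays bounded, while the Sasaki norm of the corresponding Jacobi field grows exponentially. Thus the fundamental tensors of $F$ are not uniformly comparable to $F^2$. In particular the completeness of $F$ does not imply that of the Sasaki metric on $\Sigma$, and we do not claim the latter.

\end{document}
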